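\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{booktabs}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\rmd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Rates of convergence for the Nonlinear Renewal Equation]{Local stability and rates of convergence for the Nonlinear Renewal Equation; a proof with one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duval and Lu\c{c}on on convergence to a locally subcritical equilibrium of the nonlinear renewal equation. Comparison with one explicit function yields the convergence and the rates in all nine decay regimes. The logarithmic losses disappear and the stretched exponential rates become exponential. In one regime the original bound lacks a term; we restore it and show by an example that it is needed.
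\end{abstract}

\maketitle

\section{Introduction and Motivations}

\subsection{The Nonlinear Renewal Equation}
The subject of this note is the long-time behavior of
\begin{equation}
\label{eq:NRE}
\lambda_t=\Phi\left(\xi_t+\int_0^t h(t-s)\lambda_s\rmd s\right),\quad t\geq0.
\end{equation}
This equation governs the intensity of Hawkes processes in the mean-field limit \cite{DFH}. The data are a firing rate $\Phi\geq0$, an integrable memory kernel $h$ of arbitrary sign, and a source term $\xi$ that tends to $0$. With $\kappa:=\int_0^\infty h(s)\rmd s$, an \emph{equilibrium} is a solution of $\ell=\Phi(\kappa\ell)$. It is \emph{locally subcritical} when
\begin{equation}
\label{eq:subcritical}
\tau_0:=d\,\Vert h\Vert_1<1,\quad\text{where } d:=|\Phi'(\kappa\ell)|.
\end{equation}

\subsection{Known results on convergence}
\subsubsection{The theorem of Duval and Lu\c{c}on}
The main result of \cite{DL}, Theorem~2.6 there, states that a bounded solution which eventually stays close to such an equilibrium converges to it. It also provides a rate when each of $\xi$ and the tail of $h$ decays exponentially, decays polynomially or has bounded support.

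The proof in \cite[\S~5.1]{DL} starts from a Taylor expansion and iterates the resulting inequality over $k$ time blocks of length $M$. This produces a discrete convolution, which is estimated in a separate lemma. The parameters $k$ and $M$ are then optimized regime by regime.

\subsubsection{Comparison methods}
Bounding the solution of a Volterra inequality by an upper solution, or barrier, is a classical technique; see \cite{GLS} for the general theory. The closest use of it that we know is due to C\'aceres, Ca\~nizo and Torres \cite[Th.~2 and~3]{CCT}, for the elapsed-time neuron model with a weak nonlinearity and a pointwise bound on the delay kernel. They prove exponential and algebraic rates separately, the latter with the help of a lemma on the decay of convolutions. Hua, Wang and Xie \cite[\S~5]{HWX} obtain both kinds of rates for McKean--Vlasov equations from a convolution Gr\"onwall lemma, whose proof also treats them in turn. This suggests the following question.

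\begin{question}
\label{qu:one}
Is there a single barrier that gives both the convergence and the rates of \cite{DL}, with no smallness assumption beyond theirs and no estimate on the decay of a convolution?
\end{question}

\subsection{Contributions of this paper}
\subsubsection{One barrier for all regimes}
We answer Question~\ref{qu:one} positively. We cut the memory at $t/2$ \emph{before} making any comparison, and treat the remote past as part of the source. On the remaining range, every function
\begin{equation}
\label{eq:barrier}
v_t=\left(c_1+\frac{c_2}{t}\right)t^{-p}e^{-\gamma t}
\end{equation}
is handled by the same application of dominated convergence. The constant $c_1$ pays for the source. The constant $c_2$ pays for the initial transient and is forgotten in the limit. Taking $p=\gamma=0$ therefore proves the convergence, and the other values give the rates, with a prefactor that does not depend on the transient. There is no iteration and no optimization.

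The ingredients are not new, and our contribution is to combine them in \eqref{eq:barrier}. The Taylor expansion is that of \cite{DL}. Cutting a convolution at $t/2$ is standard for heavy tails, and exponential weights are standard for defective renewal equations \cite[Ch.~XI]{Feller}. Measuring solutions and convolutions against a weight, with limits expressed through an exponential moment of the kernel, is developed in \cite{AGR,GH}.

\subsubsection{Sharper rates and a correction}
The argument replaces $(\log t)^bt^{-b}$ by $t^{-b}$, and $e^{-c\sqrt t}$ by $e^{-\gamma t}$. It also shows that one of the nine bounds of \cite{DL} needs an additional term, which reflects the decay of the source. Without this term the bound is false (Section~\ref{sec:example}).

\subsection{Organisation of the paper}
The statements are in Section~\ref{sec:main} and the counterexample is in Section~\ref{sec:example}. The whole proof of the main theorem is Section~\ref{sec:proof_main}. For completeness, Section~\ref{sec:proof_stab} derives the companion stability theorem of \cite{DL}. The proofs use no result from the references.

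\section{Main results}
\label{sec:main}

\subsection{Assumptions}
A \emph{solution} is a locally bounded measurable function that satisfies \eqref{eq:NRE} at every $t\geq0$. We work under the hypotheses of \cite{DL}.

\begin{assumption}
\label{ass:main}
The function $\Phi:\mathbb R\to[0,\infty)$ is Lipschitz and has a bounded second derivative. The kernel $h$ belongs to $L^1([0,\infty))$. The source $\xi$ is measurable, bounded and tends to $0$. The equilibrium $\ell$ satisfies \eqref{eq:subcritical}.
\end{assumption}

The rates require a decay assumption on $\xi$ and on $H_t:=\int_t^\infty|h(s)|\rmd s$.

\begin{assumption}
\label{ass:decay}
One property in each of the two columns below holds, for all $t>0$ and with positive parameters:
\[
\begin{array}{l@{\qquad}l@{\qquad\qquad}l}
(\mathcal E) & |\xi_t|\leq Ae^{-at} & H_t\leq Be^{-bt}\\[2pt]
(\mathcal P) & |\xi_t|\leq At^{-a} & H_t\leq Bt^{-b}\\[2pt]
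(\mathcal B) & \xi_t=0\text{ if }t>S_\xi & H_t=0\text{ if }t>S_h.
\end{array}
\]
\end{assumption}

\subsection{Stability and convergence rates in the subcritical case}

\begin{theorem}
\label{th:main}
Under Assumption~\ref{ass:main}, let $\lambda$ be a bounded solution of \eqref{eq:NRE}. Let $\varepsilon_0>0$ and $t_0\geq0$ be such that
\begin{equation}
\label{eq:tau}
\tau:=\Vert h\Vert_1\left(d+\varepsilon_0\frac{\Vert\Phi''\Vert_\infty}{2}\big(1+2\ell+\Vert\lambda\Vert_\infty+\Vert h\Vert_1\big)\right)<1
\end{equation}
and
\begin{equation}
\label{eq:prox}
|\lambda_t-\ell|<\varepsilon_0,\quad t\geq t_0.
\end{equation}
Then $\lambda_t\to\ell$ as $t\to\infty$. If Assumption~\ref{ass:decay} holds as well, there are a constant $C$, independent of $\varepsilon_0$ and $t_0$, and a time $\sigma$ such that
\begin{equation}
\label{eq:rates}
|\lambda_t-\ell|\leq Cw_t\leq C\Lambda_t,\quad t\geq\sigma,
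\end{equation}
where $w$ and $\Lambda$ are as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c@{\qquad}c@{\qquad}l@{\qquad}l}
\toprule
\xi & H & w_t & \Lambda_t\\
\midrule
\mathcal P & \mathcal E\text{ or }\mathcal B & t^{-a} & t^{-a}\\
\mathcal E\text{ or }\mathcal B & \mathcal P & t^{-b} & (\log t)^bt^{-b}\\
\mathcal P & \mathcal P & t^{-(a\wedge b)} & t^{-a}\vee(\log t)^bt^{-b}\\
\mathcal E\text{ or }\mathcal B & \mathcal E & e^{-\gamma_0t} & e^{-\sqrt{b\log(1/\tau)\,t}}\\
\mathcal B & \mathcal B & \tau^{t/S_h} & \tau^{t/(S_\xi\vee S_h\vee t_0)}\\
\mathcal E & \mathcal B & e^{-at}\vee\tau^{t/S_h} & e^{-at}\vee\tau^{t/(S_h\vee t_0)}\\
\bottomrule
\end{array}
\]
The constants $C$ and $\gamma_0>0$ depend only on $\Phi$, $h$, $\ell$, $\Vert\lambda\Vert_\infty$ and the parameters in Assumption~\ref{ass:decay}. The time $\sigma$ depends only on these and on $\varepsilon_0$ and $t_0$.
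\end{theorem}

The value of $C$ is given in \eqref{eq:C}. The last three rows presuppose $\tau>0$, as do the corresponding formulas of \cite{DL}, which contain $\log(1/\tau)$. If $\tau=0$, then $h=0$ a.e.\ or $\Phi$ is constant, and simply $\lambda_t=\Phi(\xi_t)$.

\begin{remark}
\label{rem:correction}
The column $\Lambda$ is the conclusion of \cite[Th.~2.6]{DL}, except that the term $e^{-at}$ of the last row is absent there. The two formulas coincide when $e^{-aM}\leq\tau$ for $M=S_h\vee t_0$, which can always be arranged by increasing $t_0$. The proof in \cite{DL} uses this value of $M$ in an estimate derived under the stronger condition $e^{-aM}<\tau/2$, but that condition is not carried over to the statement.
\end{remark}

Condition \eqref{eq:prox} holds from time $0$ when $\xi$ is close to the equilibrium source term $\ell\int_t^\infty h(s)\rmd s$.

\begin{theorem}
\label{th:stab}
Under Assumption~\ref{ass:main}, let $\lambda$ solve \eqref{eq:NRE} and put $\eta_t:=\xi_t-\ell\int_t^\infty h(s)\rmd s$. There are $\varepsilon_1,c>0$, depending only on $\Phi$, $h$ and $\ell$, such that if $0<\varepsilon<\varepsilon_1$ and $\sup_t|\eta_t|\leq c\varepsilon$, then $\sup_t|\lambda_t-\ell|\leq\varepsilon$ and $\lambda_t\to\ell$. If Assumption~\ref{ass:decay} holds and $w$ is read from the table with any $\tau\in(\tau_0,1)$, then, for some $C'$ independent of $\varepsilon$,
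\[
|\lambda_t-\ell|\leq\varepsilon\wedge C'w_t,\quad t>0.
\]
\end{theorem}

This is \cite[Th.~2.8]{DL}, with the rates $w$ in place of the original ones.

\section{An example: the source term limits the rate}
\label{sec:example}
We show that $e^{-at}$ cannot be dropped from the last row of the table. Take
\[
h=\mathbf 1_{[0,1]},\qquad\Phi(x)=1+\tfrac1{10}\sin(x-1),\qquad\xi_t=e^{-t}.
\]
The right side of \eqref{eq:NRE} is a contraction on bounded continuous functions, so a solution exists. We have $\kappa=\ell=S_h=1$, $d=\Vert\Phi''\Vert_\infty=\frac1{10}$ and $|\lambda_t-1|\leq\frac1{10}$ for all $t$. Hence \eqref{eq:prox} holds with $\varepsilon_0=\frac15$ and $t_0=0$, and $\tau\leq0.151<e^{-1}$.

For $t\geq1$ we have $\lambda_t-1=\frac1{10}\sin z_t$, where $z_t=e^{-t}+\int_{t-1}^t(\lambda_s-1)\rmd s$ lies in $[-1,1]$. Since $|z|\leq2|\sin z|$ on that interval,
\[
e^{-t}\leq|z_t|+\int_{t-1}^t|\lambda_s-1|\rmd s\leq21\sup_{s\in[t-1,t]}|\lambda_s-1|.
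\]
This rules out the bound $|\lambda_t-1|=O(\tau^t)$ that \cite[Th.~2.6(a)]{DL} would give.

\section{Proofs of the stability results}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof_main}

\subsubsection{Preliminary}

\begin{lemma}
\label{lem:barrier}
Let $w_t=t^{-p}e^{-\gamma t}$ with $p,\gamma\geq0$, and let $k\geq0$ satisfy $\int_0^\infty k(s)e^{\gamma s}\rmd s<\theta<1$. There is $T_0=T_0(k,p,\gamma,\theta)>0$ with the following property. If $T\geq T_0$, $D\geq0$, and a measurable function $u:(0,\infty)\to[0,K]$ satisfies
\begin{equation}
\label{eq:sub}
u_t\leq Dw_t+\int_0^{t/2}k(s)u_{t-s}\rmd s,\quad t\geq T,
\end{equation}
then
\[
u_t\leq v_t:=\left(\frac{D}{1-\theta}+\frac{KT}{t\,w_T}\right)w_t,\quad t>0.
\]
\end{lemma}

\begin{proof}
For $0\leq s\leq t/2$ we have $v_{t-s}\leq e^{\gamma s}(1-s/t)^{-p-1}v_t$. The factor $(1-s/t)^{-p-1}$ is at most $2^{p+1}$ and tends to $1$ as $t\to\infty$. By dominated convergence, there is $T_0$ such that
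\[
\int_0^{t/2}k(s)e^{\gamma s}(1-s/t)^{-p-1}\rmd s\leq\theta,\quad t\geq T_0.
\]
Therefore
\begin{equation}
\label{eq:super}
Dw_t+\int_0^{t/2}k(s)v_{t-s}\rmd s\leq(1-\theta)v_t+\theta v_t=v_t,\quad t\geq T.
\end{equation}
Let $N:=\sup_{t>0}(u_t-v_t)_+\leq K$. For $t\leq T$ we have $u_t\leq K\leq v_t$. For $t\geq T$, subtracting \eqref{eq:super} from \eqref{eq:sub} gives $u_t-v_t\leq\Vert k\Vert_1N\leq\theta N$. Thus $N\leq\theta N$, and $N=0$.
\end{proof}

\subsubsection{Proof of the convergence}
Set $\lambda_t=0$ for $t<0$ and define
\[
u_t:=|\lambda_t-\ell|,\qquad K:=\Vert\lambda\Vert_\infty+\ell,\qquad g_t:=|\xi_t|+KH_{t/2},
\]
so that $u\leq K$ and $g_t\to0$. Equation \eqref{eq:NRE} reads $\lambda_t=\Phi(\kappa\ell+z_t)$, where
\[
z_t:=\xi_t+\int_0^\infty h(s)(\lambda_{t-s}-\ell)\rmd s.
\]
Put $L_t:=d+\frac12\Vert\Phi''\Vert_\infty|z_t|$. Taylor's formula at $\kappa\ell$ and a cut of the integral at $t/2$ give
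\begin{equation}
\label{eq:basic}
u_t\leq L_t|z_t|,\qquad|z_t|\leq g_t+\int_0^{t/2}|h(s)|u_{t-s}\rmd s.
\end{equation}

Let $0<\delta\leq\varepsilon_0$ and take $T\geq2t_0$ so large that $g\leq\delta$ on $[T,\infty)$. For $t\geq T$, \eqref{eq:prox} and \eqref{eq:basic} yield $|z_t|\leq\varepsilon_0(1+\Vert h\Vert_1)$, whence
\[
L_t\leq\bar L:=d+\tfrac12\Vert\Phi''\Vert_\infty\,\varepsilon_0(1+\Vert h\Vert_1).
\]
By \eqref{eq:tau}, $\bar L\Vert h\Vert_1\leq\tau$. After increasing $T$ to $T_0$ if needed, Lemma~\ref{lem:barrier} applies with $w\equiv1$, $k=\bar L|h|$, $D=\bar L\delta$ and $\theta=(1+\tau)/2$. It gives
\begin{equation}
\label{eq:conv}
u_t\leq\frac{2\bar L\delta}{1-\tau}+\frac{KT}{t},\quad t>0.
\end{equation}
As $\delta$ is arbitrarily small, $u_t\to0$. By \eqref{eq:basic}, it follows that $z_t\to0$ and $L_t\to d$.

\subsubsection{Proof of the rates}
Let $m(\gamma):=\int_0^\infty|h(s)|e^{\gamma s}\rmd s$, and call $\gamma\geq0$ \emph{admissible} if $m(\gamma)<\infty$ and $d\,m(\gamma)<1$. Let $w_t=t^{-p}e^{-\gamma t}$ with $p\geq0$ and $\gamma$ admissible, and suppose that $\limsup_{t\to\infty}g_t/w_t\leq G<\infty$. We claim that
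\begin{equation}
\label{eq:C}
u_t\leq Cw_t\ \text{ for all large }t,\qquad C:=1+\frac{d\,G}{1-d\,m(\gamma)}.
\end{equation}
Indeed, choose $L>d$, $G'>G$ and $\theta\in(Lm(\gamma),1)$ so close to $d$, $G$ and $d\,m(\gamma)$ that $LG'/(1-\theta)\leq C-\frac12$. Beyond some time $T\geq T_0(L|h|,p,\gamma,\theta)$ we have $L_t\leq L$ and $g_t\leq G'w_t$. Then \eqref{eq:basic} gives \eqref{eq:sub} with $k=L|h|$ and $D=LG'$, and Lemma~\ref{lem:barrier} proves \eqref{eq:C} for $t\geq2KT/w_T$.

It remains to read off $\gamma$ and $G$ for each row of the table. We put $a=\infty$ when $\xi$ satisfies $(\mathcal B)$.

\medskip
\noindent\textit{Rows 1 to 3.} Here $\gamma=0$, which is admissible by \eqref{eq:subcritical}. We can take $G=A$, $G=2^bKB$ and $G=A+2^bKB$ respectively.

\medskip
\noindent\textit{Row 4.} For $0<\gamma<b$, Fubini's theorem gives
\[
m(\gamma)=\Vert h\Vert_1+\gamma\int_0^\infty e^{\gamma s}H_s\rmd s\leq\Vert h\Vert_1+\frac{B\gamma}{b-\gamma}.
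\]
By \eqref{eq:subcritical}, any small enough $\gamma_0\in(0,a\wedge\frac b2)$ is admissible, and we can take $G=0$.

\medskip
\noindent\textit{Rows 5 and 6.} Here $\gamma=a\wedge\beta$, where $\beta:=\log(1/\tau)/S_h$, and $h=0$ a.e.\ outside $[0,S_h)$. If $\tau_0=0$, then $d\,m(\beta)=0$. Otherwise
\[
d\,m(\beta)<\tau_0e^{\beta S_h}=\tau_0/\tau\leq1.
\]
So $\beta$ is admissible, and so is $\gamma$. If $a>\beta$, we take $G=0$ and get $C=1$. If $a\leq\beta$, we take $G=A$ and get $C=1+dA/(1-d\,m(a))$. Using the latter value whenever $a$ is finite and admissible makes $C$ independent of $\varepsilon_0$.

\medskip
This proves the first inequality of \eqref{eq:rates}. The second holds for $t\geq e$ in rows 1 to 3, for $t\geq b\log(1/\tau)/\gamma_0^2$ in row 4, and for all $t$ in rows 5 and 6.

Finally, Assumption~\ref{ass:decay} bounds $g_t$ explicitly for large $t$, and \eqref{eq:conv} and \eqref{eq:basic} then bound $L_t-d$. Every time threshold above, and hence $\sigma$, thus depends only on the quantities listed in the theorem. \qed

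\subsection{Proof of Theorem~\ref{th:stab}}
\label{sec:proof_stab}
We keep the notation $u$ and $z$. Fix $L>d$ such that $c:=1/L-\Vert h\Vert_1>0$. Take $\varepsilon_1\in(0,1]$ so small that $d+\Vert\Phi''\Vert_\infty\varepsilon_1/(2L)\leq L$, and that \eqref{eq:tau} holds with $\varepsilon_1$ and $\ell+1$ in place of $\varepsilon_0$ and $\Vert\lambda\Vert_\infty$.

Let $0<\varepsilon<\varepsilon_1$. Taylor's formula gives $|\Phi(\kappa\ell+z)-\ell|\leq\varepsilon$ for $|z|\leq\varepsilon/L$. Hence
\[
y_t:=(u_t-\varepsilon)_+\leq|\Phi|_{Lip}\,\big(|z_t|-\varepsilon/L\big)_+.
\]
Since $z_t=\eta_t+\int_0^th(s)(\lambda_{t-s}-\ell)\rmd s$ and $|\eta_t|+\varepsilon\Vert h\Vert_1\leq\varepsilon/L$, we obtain
\[
y_t\leq|\Phi|_{Lip}\int_0^t|h(s)|y_{t-s}\rmd s,\quad t\geq0.
\]
Choose $\rho>0$ with $|\Phi|_{Lip}\int_0^\infty|h(s)|e^{-\rho s}\rmd s\leq\frac12$. For each $R>0$, the finite number $\sup_{t\in[0,R]}e^{-\rho t}y_t$ is at most half of itself. So $y=0$, that is, $u\leq\varepsilon$ on $[0,\infty)$.

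Section~\ref{sec:proof_main} now applies with $\varepsilon_0=\varepsilon_1$, $t_0=0$ and the upper bound $\ell+1$ in place of $\Vert\lambda\Vert_\infty$. Its treatment of rows 5 and 6 is valid for any $\tau\in(\tau_0,1)$. We get $u_t\to0$ and, under Assumption~\ref{ass:decay}, $u_t\leq Cw_t$ for $t\geq\sigma$, with $C$ and $\sigma>0$ independent of $\varepsilon$. For $0<t\leq\sigma$ we have $u_t\leq1\leq w_t/w_\sigma$, so we may take $C'=C\vee w_\sigma^{-1}$. \qed

\end{document}
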